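\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathbf{e}}

\begin{document}
\title{Hypercube orientations with any number of in-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An orientation of the $n$-cube with $s_i$ vertices of in-degree $i$ must have $\sum s_i=2^n$ and $\sum is_i=n2^{n-1}$. These conditions are known to be sufficient when two in-degrees occur, and insufficient when three do. We show that they are sufficient for any number of in-degrees, provided that none is within $C\log n$ of $0$ or $n$. Without this proviso, every solution can be realized apart from a fraction $O(\log n/n)$ of the vertices. Both results hold for the corresponding hat puzzle with any fixed number of colors.
\end{abstract}

\section{Introduction}\label{sec:introduction}
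Fix an integer $k\ge2$. The vertices of the $k$-ary $n$-cube are the words of length $n$ over an alphabet of $k$ letters, and a {\em line} in direction $i$ consists of $k$ words that agree outside coordinate $i$. A {\em marking} selects one vertex on each line, and the {\em in-degree} of a vertex is the number of lines that select it. When $k=2$, a marking is an orientation of the usual hypercube. If a marking has $s_i$ vertices of in-degree $i$, then counting vertices and lines gives
\begin{equation}\label{eq:count}
\sum_{i=0}^n s_i=k^n\qquad\mbox{and}\qquad\sum_{i=0}^n is_i=nk^{n-1}.
\end{equation}
We ask which solutions of these equations come from markings.

This is a question about what can be achieved in a hat guessing game. Each of $n$ players wears a hat of one of $k$ colors, sees the other hats, and guesses her own color at the same time as everyone else. A placement of hats is a vertex, the placements consistent with one player's view form a line, and her guess selects a vertex on that line. So strategies are markings, and the in-degree of a placement is the number of correct guesses. Equations \eqref{eq:count} say that for random hats the expected number of correct guesses is $n/k$. Is anything else about the distribution of this number beyond the players' control?

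Earlier work concerns two in-degrees, following a puzzle of Iwasawa. Buhler, Butler, Graham and Tressler \cite{bbgt} proved that \eqref{eq:count} is sufficient when $k=2$ and only two of the $s_i$ are nonzero. Butler and Graham \cite{bg} conjectured the same for every $k$ and proved it for $n\le5$. Ma, Sun and Yu \cite{msy} proved it when $k$ is prime, and when one of the two in-degrees is $0$. The problem with arbitrarily many in-degrees was raised in \cite{bbgt}, together with an example on the $4$-cube showing that \eqref{eq:count} is no longer sufficient for three.

Our main theorem says that such examples can only come from the ends of the range of in-degrees. Here and below, constants may depend on $k$, and $n\ge2$.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. Let $s_0,\ldots,s_n$ be non-negative integers with $s_i=0$ unless $C\log n\le i\le n-C\log n$. Then the $k$-ary $n$-cube has a marking with exactly $s_i$ vertices of in-degree $i$ for every $i$ if and only if \eqref{eq:count} holds.
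\end{theorem}

Nothing is assumed about the sizes of the nonzero $s_i$. One in-degree may be prescribed for a single vertex and another for half of the cube. Some restriction at the ends is needed for every $k$ and every $n\ge4$ (see Section~\ref{sec:conclusion}), but the next theorem shows that the obstructions there affect only a small proportion of the vertices.

\begin{theorem}\label{thm:approx}
Let $\mu$ be any probability distribution on $\{0,\ldots,n\}$ with mean $n/k$. Then the $k$-ary $n$-cube has a marking for which the distribution of the in-degree of a uniformly random vertex is within total variation distance $O(\log n/n)$ of $\mu$.
\end{theorem}

The constructions in \cite{bbgt,msy} use the divisibility forced by \eqref{eq:count} for two in-degrees to find a Hamming code of exactly the right length. In general no such code is available. We combine Hamming codes of many lengths, which leaves an error of $O(\log n)$ at each vertex, and we set aside $O(\log n)$ coordinates along which these errors can be canceled.

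\section{Reduction to approximate weightings}\label{sec:reduce}
We take the alphabet to be a ring $G$ with $k$ elements that is a product of prime fields. The cube is then $G^n$, and $\e_i$ denotes its $i$-th unit vector. We write $\|f\|$ for the largest absolute value of a function $f$.

A {\em weighting} distributes, for each line, a total weight of $1$ among the vertices of that line, in non-negative amounts. The in-degree of a vertex is the total weight it receives. The first lemma lets us work with weightings in place of markings. Rounding of this kind was applied to hat games by Feige \cite{feige} and by Aggarwal et al.\ \cite{auctions}.

\begin{lemma}\label{lem:round}
If a weighting has integer in-degrees on a set $U$ of vertices, then some marking has the same in-degrees on $U$.
\end{lemma}
\begin{proof}
The weightings with these in-degrees on $U$ form a nonempty polytope. Its equations have integer right sides, and their coefficients are rows of the incidence matrix of the bipartite graph joining lines to their vertices. This matrix is totally unimodular, so the polytope contains an integer point, which is a marking.
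\end{proof}

A {\em correction} is defined like a weighting, except that the weights are arbitrary real numbers with sum $0$ on each line. Its {\em size} is the largest absolute value of a weight, and its {\em effect} is the function giving the total weight at each vertex. We may add a correction to a weighting as long as no weight becomes negative. The next lemma supplies small corrections. Part (b) uses the expansion of random Cayley graphs, as in Alon and Roichman \cite{ar}.

\begin{lemma}\label{lem:correct}
The following hold:
\begin{itemize}
\item[(a)] every function $f$ on $G^m$ with mean zero is the effect of a correction of size at most $2\|f\|$; and
\item[(b)] if $m>8r\ln k$, there is an additive surjection $\omega:G^m\to G^r$ such that every function $f$ on $G^m$ that has mean zero and depends only on $\omega$ is the effect of a correction of size at most $2k\|f\|/m$.
\end{itemize}
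\end{lemma}
\begin{proof}
For part (a), let $g_i$ be obtained by averaging $f$ over all coordinates after the $i$-th, so that $g_0=0$ and $g_m=f$. Then $g_i-g_{i-1}$ has sum zero on every line in direction $i$, and we use its values as the weights on those lines.

For part (b), choose $v_1,\ldots,v_m\in G^r$ independently and uniformly, and let $\omega(w)=\sum w_iv_i$. If $\chi$ is a nontrivial character of $G^r$, the vectors $v$ for which $\chi$ is trivial on $Gv$ form a proper subgroup. So $\chi\circ\omega$ depends on each coordinate with probability at least $1/2$, independently. By Hoeffding's inequality it depends on fewer than $m/4$ coordinates with probability at most $e^{-m/8}<k^{-r}$. We can therefore fix $\omega$ so that every such $\chi\circ\omega$ depends on at least $m/4$ coordinates. In particular $\omega$ is onto.

Let $X\subseteq G^m$ be a union of cosets of $\ker\omega$, of density $\xi$. Let $P_i$ denote averaging along lines in direction $i$. Expanding $1_X$ in the characters $\chi\circ\omega$ gives
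\[
\sum_{i=1}^m\sum_{w\in G^m}\big(1_X(w)-P_i1_X(w)\big)^2\ge\frac m4\,\xi(1-\xi)k^m.
\]
A line contributes at most $k/4$ to the left side, and contributes nothing unless it meets both $X$ and its complement. Hence at least $m\xi(1-\xi)k^{m-1}$ lines meet both. Since $f$ has mean zero, $\sum_{w\in X}f(w)\le2\|f\|\xi(1-\xi)k^m$. This is at most $\delta=2k\|f\|/m$ times the number of such lines.

Integrating this inequality over the sets $X=\{h>y\}$, $y\in\mathbb R$, we obtain
\begin{equation}\label{eq:dual}
\sum_w f(w)h(w)\le\delta\sum_{\text{lines }\ell}\big(\max_\ell h-\min_\ell h\big)
\end{equation}
for every real function $h$ depending only on $\omega$. It follows for all $h$, because averaging $h$ over translations by $\ker\omega$ preserves the left side and does not increase the right side. Now put weight $\delta$ at a maximum of $h$ and $-\delta$ at a minimum on each line where $h$ is not constant. The effect of this correction has inner product with $h$ equal to the right side of \eqref{eq:dual}. So no hyperplane strictly separates $f$ from the compact convex set of effects of corrections of size at most $\delta$, and $f$ belongs to this set.
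\end{proof}

Finally, we note that a distribution $\mu$ on $\{0,\ldots,n\}$ with mean $n/k$ is a convex combination
\begin{equation}\label{eq:mix}
\mu=\sum_c\alpha_c\mu_c
\end{equation}
of at most $n+1$ {\em components}, each with mean $n/k$ and supported either on the point $n/k$ or on two points $a<n/k<b$. Indeed, the support of $\mu$ contains the support of such a distribution, and subtracting the largest possible multiple of it makes the support smaller. We describe a component by $(a,b,\theta)$, where $\theta$ is the mass at $b$. In the two-point case both $\theta$ and $1-\theta$ are at least $1/(kn)$. In the one-point case we set $a=b$ and $\theta=0$.

\section{Using Hamming codes of many lengths}\label{sec:hamming}
In this section we work in $G^N$, where $k\le N\le n$, and we put $D=2k(1+\log_2n)$. As in \cite{bbgt,msy}, vertices will be sorted by their coordinate sum and by a syndrome. We read the digits of the syndrome as a point on a circle, in the order used for the van der Corput sequence (see \cite{kn}). This lets one function behave like the syndrome of a Hamming code at every scale.

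\begin{lemma}\label{lem:hash}
Let $I_j$, for $j\in G\setminus\{0\}$, be disjoint sets of directions. There is a function $\varphi:G^N\to\mathbb R/\mathbb Z$ such that, for every vertex $x$, every $j\ne0$ and every half-open arc $A$ of length $|A|$,
\[
\Big|\#\{i\in I_j:\varphi(x-j\e_i)\in A\}-|A|\,|I_j|\Big|\le D.
\]
\end{lemma}
\begin{proof}
Given $j\ne0$, choose a prime $p\mid k$ and an additive map $\pi:G\to\mathbb F_p$ with $\pi(-j)=1$. Take $s$ with $p^s\ge N$. Number the elements of $I_j$ from $0$ to $|I_j|-1$, and let $u_i\in\mathbb F_p^s$ list the base $p$ digits of the number given to $i$, starting with the least significant. For $z\in\mathbb F_p^s$ let $\rho(z)=\sum_{l=1}^s z_lp^{-l}$, with $0\le z_l<p$. Define
\[
\varphi_j(x)=\rho\Big(\sum_{i\in I_j}\pi(x_i)u_i\Big),\qquad\varphi=\sum_{j\ne0}\varphi_j\pmod1,
\]
where the prime used may depend on $j$.

Fix $x$ and $j$. The sets of directions are disjoint, so for $i\in I_j$ we have $\varphi(x-j\e_i)=c+\rho(z+u_i)$, with $c$ and $z$ independent of $i$. The base $p$ expansion of $|I_j|$ divides $\{0,\ldots,|I_j|-1\}$ into at most $(p-1)(1+\log_pN)$ runs of the form $\{tp^l,\ldots,(t+1)p^l-1\}$. On such a run the first $l$ digits of $z+u_i$ take each possible value once. So the corresponding points lie one in each of $p^l$ equal arcs that partition the circle, and the number in $A$ is within $2$ of $|A|p^l$. Summing over the runs proves the lemma.
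\end{proof}

The {\em class} of a vertex is the sum of its coordinates. Each line has one vertex of each class. We will aim for in-degree $d_j$ throughout class $j\ne0$, and for a mixture of two in-degrees in class $0$. A {\em profile of total $N$} consists of real numbers $0\le a\le b$, $0\le\tau\le1$ and $d_j\ge0$ for $j\in G$, together with a nonempty set $J\subseteq G\setminus\{0\}$ on which $d_j$ is constant, such that
\[
d_0=a+\tau(b-a),\qquad\sum_{j\in G}d_j=N,\qquad B:=d_0+\sum_{j\in J}d_j\ge b.
\]

If $0\le a\le b\le N$, $0\le\theta<1$ and $(1-\theta)a+\theta b=N/k$, we get the {\em standard profile} for $(a,b,\theta)$ as follows. Write $k\theta=h+\tau$ with $h$ an integer and $0\le\tau<1$. Set $d_j=b$ for $h$ nonzero classes and $d_j=a$ for the other nonzero classes. If $h=0$ let $J=G\setminus\{0\}$, and otherwise let $J$ consist of one of those $h$ classes.

Now fix any profile of total $N$. Choose disjoint sets $I_j$, $j\in J$, of $\lfloor N/|J|\rfloor$ directions each, let the other $I_j$ be empty, and take $\varphi$ from Lemma~\ref{lem:hash}. Fewer than $|J|$ directions are left over. For $j\in J$, put $\lambda_{ij}=1$ if $i\in I_j$, $\lambda_{ij}=1/|J|$ if $i$ is left over, and $\lambda_{ij}=0$ otherwise.

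Each function $y$ from class $0$ to $[a,b]$ gives a weighting $W_y$. On a line in direction $i$ whose vertex of class $0$ is $x$, give weight
\begin{equation}\label{eq:weights}
\begin{array}{ll}
y(x)/N&\mbox{to $x$,}\\[2pt]
\lambda_{ij}(B-y(x))/N&\mbox{to the vertex of class $j\in J$,}\\[2pt]
d_j/N&\mbox{to the vertex of class $j\notin J\cup\{0\}$.}
\end{array}
\end{equation}
These weights are non-negative and have sum $1$. A vertex $x$ of class $0$ has in-degree $y(x)$, and a vertex of class $j\notin J\cup\{0\}$ has in-degree $d_j$. Since $\sum_i\lambda_{ij}=N/|J|$, a vertex $x$ of class $j\in J$ has in-degree
\begin{equation}\label{eq:error}
d_j+\frac1N\sum_{i=1}^N\lambda_{ij}\big(d_0-y(x-j\e_i)\big).
\end{equation}
For $t\in\mathbb R/\mathbb Z$, let $y_t(x)=b$ if $\varphi(x)\in[t,t+\tau)$, and $y_t(x)=a$ otherwise.

\begin{lemma}\label{lem:profile}
For every profile of total $N$ the following hold:
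\begin{itemize}
\item[(a)] in $W_{y_t}$ the in-degree of each vertex of class $j\ne0$ is within $D+1$ of $d_j$, and for every positive integer $Q$ its average over $t=0,1/Q,\ldots,(Q-1)/Q$ is within $N/Q$ of $d_j$; and
\item[(b)] there is a weighting in which each vertex of class $j\ne0$ has in-degree exactly $d_j$, while class $0$ contains disjoint sets of relative densities $\tau-O(D/N)$ and $1-\tau-O(D/N)$ on which the in-degree is $b$ and $a$, respectively.
\end{itemize}
\end{lemma}
\begin{proof}
For part (a) we need only consider $j\in J$. By Lemma~\ref{lem:hash}, the directions in $I_j$ contribute at most $(b-a)D$ in absolute value to the sum in \eqref{eq:error}. The leftover directions contribute at most $b-a$. As $b\le B\le N$, the first claim follows. The second follows from \eqref{eq:error} because the average of $y_t$ at any vertex is within $(b-a)/Q$ of $d_0$.

For part (b), put $\zeta=(D+1)/\lfloor N/|J|\rfloor$, $\tau^-=\max(\tau-\zeta,0)$ and $\tau^+=\min(\tau+\zeta,1)$. Let $y(x)$ be $b$, $d_0$ or $a$ according as $\varphi(x)$ lies in $[0,\tau^-)$, $[\tau^-,\tau^+)$ or $[\tau^+,1)$. Call the vertices of class $0$ in the middle range {\em free}. Starting from $W_y$, we allow each line through a free vertex with direction in some $I_j$ to use its own value from $[a,b]$ in place of $y(x)$ in \eqref{eq:weights}. This choice affects only the free vertex and the vertex of class $j$ on that line.

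Fix a vertex $v$ of class $j\in J$, and use the value $a$ on all these lines through $v$ with direction in $I_j$. If $\tau^-=0$, every term of the sum in \eqref{eq:error} is now non-negative. If $\tau^->0$, at most $\tau^-|I_j|+D=\tau|I_j|-1$ directions in $I_j$ have the value $b$, and the rest have the value $a$. These directions contribute at least $b-a$, and the leftover directions at least $-(b-a)$. In both cases $v$ has in-degree at least $d_j$. Symmetrically, using the value $b$ gives in-degree at most $d_j$. Some intermediate value gives exactly $d_j$, and the choices for different $v$ involve different lines.

The vertices of class $0$ that are not free keep their in-degrees. Summing the estimate of Lemma~\ref{lem:hash} over all $x$ in one class $j\in J$ shows that the proportion of class $0$ with $\varphi$ in an arc $A$ is within $D/|I_j|$ of $|A|$. This gives the stated densities.
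\end{proof}

\section{Assembling the layers}\label{sec:layers}
In both proofs we write $n=N+m$ with $m=O(\log n)$, and write vertices as $(x,w)$ with $x\in G^N$ and $w\in G^m$. A {\em layer} is a copy of $G^N$ obtained by fixing $w$, and a {\em fiber} is a copy of $G^m$ obtained by fixing $x$. Every line lies in a layer or in a fiber. We may assume that $n$ is large, since increasing the constants makes both theorems trivial for bounded $n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:count} holds. Let $Q=k^r$ be the least power of $k$ that is at least $n^{10}$, let $E=D+1$, and let $m$ be the least integer with
\[
m>16r\ln k\qquad\mbox{and}\qquad m\ge k(4kE+5).
\]
Then $m=O(\log n)$ and $k^m\ge n^3$. Choose $C$ so that $s_i=0$ unless $2m+1\le i\le n-2m-1$.

To leave room for a final correction, we first aim for in-degrees slightly farther from the mean than the prescribed ones. Define
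\[
i^*=\frac nk+\frac n{n-1}\Big(i-\frac nk\Big)\qquad\mbox{and}\qquad\tilde\imath=i^*-\frac mk.
\]
If $s_i>0$, then $|i^*-i|\le1$ and so $m\le\tilde\imath\le N-m$. The map $i\mapsto\tilde\imath$ is affine and increasing, and takes $n/k$ to $N/k$.

\medskip
{\em Step 1: nearly the right counts.} Decompose the distribution $(s_i/k^n)$ as in \eqref{eq:mix}. Take $\omega=(\omega_1,\omega_2):G^m\to G^r\times G^r$ from Lemma~\ref{lem:correct}(b). Assign $\lfloor\alpha_cQ\rfloor$ values of $\omega_1$ to component $c$, and give the remaining values, at most $n+1$ of them, to a component with largest $\alpha_c$. Identify the values of $\omega_2$ with $0,1/Q,\ldots,(Q-1)/Q$.

Each layer $w$ now has a component $(a,b,\theta)$ and a number $t=\omega_2(w)$. On this layer use the weighting $W_{y_t}$ of the standard profile for $(\tilde a,\tilde b,\theta)$. Each vertex has an intended in-degree within the layer, namely $y_t(x)$ in class $0$ and $d_j$ in class $j\ne0$. Give it the {\em label} $a$ or $b$ according as this is $\tilde a$ or $\tilde b$. On lines in fibers use the constant weight $1/k$.

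A vertex $v$ with label $i$ then has in-degree $i^*+f_1(v)$ for some error $f_1(v)$. By Lemma~\ref{lem:profile}(a), $\|f_1\|\le E$ and the mean of $f_1$ on each fiber is at most $n/Q$ in absolute value. On each fiber, $f_1$ depends only on $\omega$.

Let $s_i'$ be the number of vertices with label $i$. The largest $\alpha_c$ is at least $1/(n+1)$, so component $c$ occupies a proportion at most $\alpha_c(1+(n+1)^2/Q)$ of the layers. For a two-point component, the proportion of labels $b$ in these layers is within $1/Q$ of $\theta$. As $\theta$ and $1-\theta$ are at least $1/(kn)$, we get
\begin{equation}\label{eq:excess}
s_i'\le s_i\Big(1+\frac{(n+1)^2}Q\Big)\Big(1+\frac{kn}Q\Big)\le s_i(1+n^{-7}).
\end{equation}

\medskip
{\em Step 2: exactly the right counts.} We choose a set $R$ consisting of $s_i'-s_i$ vertices with label $i$ for each $i$ with $s_i'>s_i$. We require its members to have mutual Hamming distance at least $5$, with at most $2k^m/n^3$ of them in any fiber.

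This can be done greedily, taking labels in increasing order of $s_i'$ and avoiding fibers that already contain at least $k^m/n^3$ chosen vertices. While we are treating label $i$, at most $(n+1)n^{-7}s_i'$ vertices have been chosen, by \eqref{eq:excess}. A ball of radius $4$ has at most $(kn)^4$ vertices. So the number of unavailable vertices is at most
\[
\big((kn)^4+n^3\big)(n+1)n^{-7}s_i'<s_i',
\]
and another choice is possible.

Relabel the vertices of $R$ so that every label $i$ occurs exactly $s_i$ times. If $v\in R$ has new label $i$, give it weight $(\tilde\imath+f_1(v))/N$ on each of the $N$ lines through it in its layer, and divide the rest of the weight on each such line equally. This is allowed because $E\le m\le\tilde\imath\le N-m$.

Now every vertex $v$ with label $i$ has in-degree $i^*+f_1(v)+f_2(v)$. Here $\|f_2\|\le1$, and $f_2$ vanishes except at vertices adjacent within their layer to a member of $R$. Two such vertices in the same fiber are at distance at least $3$. A fiber contains at most $(k-1)N\cdot2k^m/n^3$ of them, so the mean of $f_2$ on it is at most $2k/n^2$ in absolute value.

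\medskip
{\em Step 3: canceling the errors.} We make three corrections in each fiber. First, at each vertex $v$ with $f_2(v)\ne0$, and on each of the $m$ lines through $v$ in the fiber, remove weight $f_2(v)/m$ from $v$ and share it equally among the other vertices of the line. By the distance condition, this correction has size at most $1/m$, and it replaces $f_2$ by a function $f_3$ with the same mean on the fiber and with $\|f_3\|\le1/m$. Second, use Lemma~\ref{lem:correct}(a) to replace $f_3$ by its mean on the fiber, with a correction of size at most $4/m$. Third, use Lemma~\ref{lem:correct}(b) to replace $f_1$ by its mean on the fiber, with a correction of size at most $4kE/m$. The sizes add up to at most $(4kE+5)/m\le1/k$, so all weights remain non-negative.

We have a weighting $W$ in which a vertex $v$ with label $i$ has in-degree $i^*+f_4(v)$, where $\|f_4\|\le n/Q+2k/n^2\le3k/n^2$. The in-degrees of any weighting have mean $n/k$, and by \eqref{eq:count} so do the numbers $i^*$. Hence $f_4$ has mean zero on $G^n$.

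Let $W_0$ be the weighting with all weights $1/k$, and form $(1-1/n)W+(1/n)W_0$. In this weighting a vertex $v$ with label $i$ has in-degree $i+(1-1/n)f_4(v)$, and every weight is at least $1/(kn)$. Lemma~\ref{lem:correct}(a), applied to $G^n$, removes the error with a correction of size at most $6k/n^2\le1/(kn)$. Every in-degree now equals the label of its vertex, and Lemma~\ref{lem:round} gives the required marking.
\end{proof}

In-degrees close to $0$ or $n$ do not allow the constant weight $1/k$ on the fibers. For Theorem~\ref{thm:approx} we therefore give all the weight on those lines to one class.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $m$ be least with $k^m\ge n^2$. Decompose $\mu$ as in \eqref{eq:mix} and assign $\lfloor\alpha_ck^m\rfloor$ layers to component $c$. The remaining layers form a proportion $O(1/n)$ and may be weighted arbitrarily. On each line in a fiber, give weight $1$ to the vertex whose $n$ coordinates have sum $0$. In each layer this adds $m$ to the in-degrees of one class and nothing to the others. By translating the weighting used on the layer, we may take this {\em favored} class to be any class of our profile.

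Consider a layer with component $(a,b,\theta)$. Start with its standard profile of total $n$, where $k\theta=h+\tau$, and recall that $b\ge n/k$. We change it to a profile of total $N$ with parameters $a',b',\tau'$.

If $h=0$, let class $0$ be favored. Here $d_0=n-(k-1)a\ge n/k$. Lower $d_0$ by $m$, and put $a'=\max(a-m,0)$ and $b'=b-m$. The new $d_0$ lies in $[a',b']$, and the new value of $B$ is $N\ge b'$. If $a\ge m$, we can take $\tau'=\tau$. If $a<m$, then the original $d_0$ satisfies $b-d_0\le(k-1)m$, so both $\tau$ and $\tau'$ are $1-O(m/n)$.

If $h\ge1$, let the class in $J$ be favored, and lower its value from $b$ to $b-m$. The new value of $B$ is $d_0+b-m$. If $d_0\ge m$, keep $a$, $b$ and $\tau$. If $d_0<m$, put $a'=a$ and $b'=b-m$. Then $a'\le d_0\le b'\le B$, and both $\tau$ and $\tau'$ are $O(m/n)$.

In each case apply Lemma~\ref{lem:profile}(b), and add back the contribution $m$ to the favored class. The layer then contains disjoint sets of densities $\theta-O(\log n/n)$ and $1-\theta-O(\log n/n)$ on which the in-degree is exactly $b$ and $a$, respectively. Lemma~\ref{lem:round} gives a marking that keeps all these in-degrees, and summing over the layers proves the theorem.
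\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have shown that the mean is the only constraint on the distribution of the number of correct guesses, exactly so away from the ends of the range and asymptotically so in general. The exact statement does not extend to the whole range, as the following generalization of the example in \cite{bbgt} shows.

Let $n\ge4$ and $2\le a\le n-2$. Prescribe in-degree $n$ for $k^{n-1}-1$ vertices, in-degrees $a$ and $n-a$ for two further vertices, and in-degree $0$ for the rest. Then \eqref{eq:count} holds. Suppose there were such a marking. No line contains two vertices of in-degree $n$, so in each direction $i$ there is exactly one line $\ell_i$ containing none. In any plane spanned by directions $i$ and $j$, the numbers of such lines in the two directions are equal, so $\ell_i$ meets $\ell_j$. It follows that all $n$ lines pass through one vertex, and every other vertex lies on at most one of them. But the two exceptional vertices can only be selected by these lines, and each must be selected at least twice, a contradiction.

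We have not determined exactly which solutions of \eqref{eq:count} are realizable when in-degrees within $C\log n$ of the ends are allowed, and we do not know whether $C\log n$ can be replaced by a constant. The obstruction above uses the in-degrees $0$ and $n$ themselves. It would be interesting to know whether, for large $n$, every solution of \eqref{eq:count} with $s_0=s_n=0$ is realizable.

\begin{thebibliography}{9}
\bibitem{auctions} G.~Aggarwal, A.~Fiat, A.~V.~Goldberg, J.~D.~Hartline, N.~Immorlica and M.~Sudan, Derandomization of auctions, {\em Games Econom. Behav.} {\bf 72} (2011), 1--11.
\bibitem{ar} N.~Alon and Y.~Roichman, Random Cayley graphs and expanders, {\em Random Structures Algorithms} {\bf 5} (1994), 271--284.
\bibitem{bbgt} J.~Buhler, S.~Butler, R.~Graham and E.~Tressler, Hypercube orientations with only two in-degrees, {\em J. Combin. Theory Ser. A} {\bf 118} (2011); arXiv:1007.2311.
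\bibitem{bg} S.~Butler and R.~Graham, A note on marking lines in $[k]^n$, {\em Des. Codes Cryptogr.} {\bf 65} (2012).
\bibitem{feige} U.~Feige, You can leave your hat on (if you guess its color), technical report, Weizmann Institute, 2004.
\bibitem{kn} L.~Kuipers and H.~Niederreiter, {\em Uniform Distribution of Sequences}, Wiley, 1974.
\bibitem{msy} T.~Ma, X.~Sun and H.~Yu, On a conjecture of Butler and Graham, {\em Des. Codes Cryptogr.} {\bf 69} (2013); arXiv:1107.2027.
\end{thebibliography}

\end{document}
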